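\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.04in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\newtheorem{example}[theorem]{\sc Example}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bH}{\mathbb H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\wH}{\widetilde H}
\newcommand{\RG}{R\Gamma}
\newcommand{\pD}{{}^pD^{\geq 0}}
\newcommand{\tF}{F^{\pitchfork}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\rHd}{rHd}

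\begin{document}

\title[Vanishing cohomology via Weierstrass preparation]
{Vanishing cohomology of non-isolated singularities via Weierstrass preparation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Maxim, P\u aunescu and Tib\u ar proved that, below the two top degrees, each
reduced cohomology group of a Milnor fiber is determined by the vanishing cycles
along the singular strata of large enough dimension. The known proofs deduce this
from the perversity of vanishing cycles, which rests on stratified Morse theory,
microlocal sheaf theory or Artin vanishing. We give a short direct proof, over the
integers and in the original generality, which uses none of these. It is a single
induction on codimension. Its geometric ingredients are the Weierstrass
preparation theorem and the connectedness of the complement of a hypersurface.
\end{abstract}

\maketitle

\section{Introduction}

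Milnor \cite{Mi} showed that the local fiber $F$ of a holomorphic function on
$\bC^{n+1}$ at an isolated critical point has reduced cohomology only in degree
$n$. For a critical locus of dimension $s$, Kato and Matsumoto \cite{KM} showed
that there is none below degree $n-s$. When $s=1$, Siersma \cite{Si} bounded the
group in degree $n-1$ by means of the monodromy of the transversal singularities.
L\^e's fibration theorem \cite{Le} allows one to ask the same questions on a
singular space, and Deligne's vanishing cycle complex \cite{De1} relates the
Milnor fibers at different points.

Dimca and Saito \cite{DS} used the perversity of this complex to recover the low
degree cohomology of $F$ from the neighboring singular points. Maxim, P\u aunescu
and Tib\u ar \cite{MPT} specified, with integer coefficients and in each degree,
which strata are needed. Saito \cite[Proposition 1]{Sa} then gave a shorter,
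sheaf-theoretic form of the deduction, and Maxim and Messina \cite{MM} have
obtained a counterpart for polynomial maps.

\medskip

In this paper we give an elementary proof of the main theorem of \cite{MPT}. We
first fix the notation. Cohomology has integer coefficients, and dimensions are
complex.

Let $(X,0)\subset(\bC^N,0)$ be an analytic germ of pure dimension $n+1$ such that
$\bZ_X[n+1]$ is perverse, and let $f:(X,0)\to(\bC,0)$ be a nonconstant holomorphic
germ. Germs are represented in a small open Milnor ball. Write $F$ for the Milnor
fiber at $0$, $\Sigma$ for the stratified singular locus of $f$, $s$ for its
dimension, and $\cP:=\varphi_f\bZ_X[n]$. Fix a Whitney stratification of $\Sigma$
for which $\cP$ is constructible, and let $U_\ell$ be the union of its strata of
dimension $\geq\ell$. We prove (Theorem \ref{t:main}) that the restriction map
\begin{equation}\label{eq:intro}
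\wH^k(F)\longrightarrow \bH^{k-n}(U_\ell;\cP)
\end{equation}
is injective for $k=n-\ell$ and bijective for $k<n-\ell$. The cases $k=n-\ell$ and
$k=n-\ell-1$ are the two parts of \cite[Theorem 3.1]{MPT}.

The arguments of \cite{DS,MPT,Sa} are brief because they quote the theorem that
$\cP$ is perverse. That theorem holds all of the difficulty: the assertion about
\eqref{eq:intro}, made at every point of $\Sigma$, is \emph{equivalent} to the
cosupport condition for $\cP$ (Remark \ref{r:equiv}). The perversity theorem is
proved by microlocal methods in \cite[\S10.3]{KS}, and by stratified Morse theory
in \cite[Theorem 6.0.2]{Sc} and \cite[\S4]{MS}. The recent proof for nearby cycles
in \cite[Theorem 5.5]{FKT} is again microlocal. A third route goes through the
Artin--Grothendieck vanishing theorem, as in \cite[\S4.4]{BBD} for schemes; the
analytic form of that theorem is also obtained by Morse theory \cite[\S3]{MS}.

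Our simplification is to replace this input by two lemmas about a family of discs
and one induction (\S\ref{ss:discs} and \S\ref{ss:induction}). After a graph
embedding, $f$ is a coordinate $t$, and we must bound from below the degrees of
the local cohomology of the vanishing cycles along an analytic set
$Z\subset\{t=0\}$. Weierstrass preparation gives a projection $p$ along discs
which preserves $t$ and is finite on $Z$. Both $p(Z)$ and $p^{-1}p(Z)$ have smaller
codimension than $Z$, and the bounds for these two sets imply the bound for $Z$.
The induction involves no Morse function, polar curve, normal slice, microsupport
or duality.

The ingredients have precedents. Projecting along lines so that a singular
hypersurface becomes finite is the basis of Nori's treatment \cite{No} of Artin's
vanishing theorem \cite{Ar}, and our two lemmas are local analytic variants of
that method. Detecting a sheaf through a projection which is finite on its support
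is a device from Deligne's proof of the constructibility of nearby cycles
\cite{De2}. Deriving the vanishing of local cohomology from unique continuation is
analogous to the abstract edge of the wedge theorem of Kashiwara and Laurent
\cite{KL}. The statements below are all known. Our contribution is the proof of
Proposition \ref{p:key}, which we have not seen elsewhere.

In \S\ref{s:lowest} we recover the descriptions of $\wH^{n-s}(F)$ given in
\cite[Theorem 3.4 and \S5]{MPT}. The examples of \S\ref{s:examples} show that the
ranges of degrees in \eqref{eq:intro} are sharp.

\section{Preliminaries}\label{s:prel}

This section lists the standard facts that we use.

\subsection{Local cohomology and homotopy invariance}\label{ss:formal}
Complexes of sheaves are bounded below, and $D^{\geq a}$ denotes those whose
cohomology sheaves vanish in degrees $<a$. For a closed set $A$, we write
$\Gamma_A$ for the subsheaf of sections supported in $A$, and $M_A$ for the
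restriction of $M$ to $A$, extended by zero. From \cite[Chapter II]{KS} we take
base change for $Rp_!$, the identities $\RG_A\RG_{A'}=\RG_{A\cap A'}$ and
$\RG_ARp_*=Rp_*\RG_{p^{-1}A}$, and the triangle $\RG_AM\to M\to Rj_*j^*M$, where
$j$ is the inclusion of the complement of $A$. For a left exact functor $T$, such
as $\Gamma$, $\Gamma_A$ or $p_!$, we have
\begin{equation}\label{eq:left}
M\in D^{\geq a}\quad\Longrightarrow\quad RT(M)\in D^{\geq a}
\ \text{ and }\ \cH^aRT(M)=T(\cH^aM).
\end{equation}

We also use \emph{homotopy invariance} \cite[Proposition 2.7.8]{KS}. Let $I$ be an
interval or a disc, and let $\pi:V\times I\to V$ be the projection. A complex whose
cohomology sheaves are locally constant on the fibers of $\pi$ is a pull-back
$\pi^*G$, and $R\pi_*\pi^*G\cong G$ for every $G$. Applied on products of open
sets, the latter isomorphism gives $\RG_{\pi^{-1}A}\pi^*G\cong\pi^*\RG_AG$ for
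every closed $A\subset V$.

\subsection{The cosupport condition}\label{ss:cosupp}
Constructible complexes are bounded, have finitely generated stalks, and refer to
complex analytic stratifications. Direct images by finite holomorphic maps
preserve constructibility. A constructible complex $K$ satisfies the
\emph{cosupport condition}, written $K\in\pD$, if
\begin{equation}\label{eq:cosupp}
\RG_WK\in D^{\geq-\dim W}
\end{equation}
for every closed analytic subset $W$ of an open set. This is one half of the
definition of a perverse sheaf \cite[\S\S10.2--10.3]{KS}. It is clearly preserved
by direct image under a closed embedding.

The definition used in \cite{MPT} asks that $k_S^!K\in D^{\geq-\dim S}$ for the
inclusion $k_S$ of each stratum of an adapted Whitney stratification, or
equivalently that the costalks at points of $S$ lie in degrees $\geq\dim S$. It
does not depend on the stratification, and it is the same condition. Indeed, if
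$W$ is a union of strata, then $\RG_WK$ is locally an iterated extension of the
complexes $Rk_{S*}k_S^!K$ with $S\subset W$; for the converse take $W=\overline S$.

\subsection{Vanishing cycles}\label{ss:van}
Let $Y:=f^{-1}(0)$. For constructible $K$ we use the description
\begin{equation}\label{eq:phi}
\varphi_fK[-1]\cong(\RG_{\{\re f\geq0\}}K)|_Y;
\end{equation}
see \cite[Exercise VIII.13]{KS} or \cite[\S3]{Ma}. To compare it with Deligne's
definition, lift the half-plane $\{\re t<0\}$ to the universal cover of $\bC^*$.
This gives a morphism $\psi_fK\to(Rj_*j^*K)|_Y$, where $j$ is the inclusion of
$\{\re f<0\}$, and the fibration theorem shows that it is an isomorphism on stalks.

The following facts are needed to define the map \eqref{eq:intro}; see
\cite[\S\S2, 4]{MS}. The complex $\varphi_fK$ is constructible and is supported on
the stratified singular locus of $f$. By the fibration theorem and the local conic
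structure,
\begin{equation}\label{eq:stalk}
\wH^k(F)\cong\cH^{k-n}(\cP)_0\cong\bH^{k-n}(\Sigma;\cP).
\end{equation}
These facts do not involve perversity, and they are not used in
\S\ref{ss:discs} or \S\ref{ss:induction}.

\section{Milnor fiber cohomology via Weierstrass projections}\label{s:main}

This section contains the whole proof. We study one projection in
\S\ref{ss:discs}, run the induction in \S\ref{ss:induction}, and return to the
Milnor fiber in \S\ref{ss:main}.

On any open subset of a space $\bC\times\bC^m$, let $t$ be the first coordinate,
and put
\[
H:=\{t=0\},\qquad \Phi K:=(\RG_{\{\re t\geq0\}}K)_H .
\]

\subsection{Projection along discs}\label{ss:discs}
Let $B\subset\bC\times\bC^{m-1}$ be open, let $\Delta:=\{|w|<2\}$, and let
$p:B\times\Delta\to B$ be the projection. Let $D\subset B\times\Delta$ be the zero
set of a monic polynomial in $w$, with coefficients holomorphic on $B$, all of
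whose roots satisfy $|w|<1$. Thus $p|_D$ is finite. Call a complex on
$B\times\Delta$ \emph{fiberwise smooth} if its cohomology sheaves are locally
constant on every punctured disc $p^{-1}(b)\setminus D$.

\begin{lemma}\label{l:commute}
If $M$ is fiberwise smooth and $A\subset B$ is closed, then $\RG_{p^{-1}A}M$ is
fiberwise smooth, and
\[
Rp_!\RG_{p^{-1}A}M\cong\RG_ARp_!M.
\]
\end{lemma}

\begin{proof}
By homotopy invariance, near each point outside $D$ the complex $M$ is a pull-back
under $p$, and hence so is $\RG_{p^{-1}A}M$. This is the first claim.

The set $C:=B\times\{|w|\leq1\}$ is proper over $B$. Let $j$ be the inclusion of
its complement, which in polar coordinates is $B\times S^1\times(1,2)$. By homotopy
invariance, $j^*M$ is the pull-back of a complex on $B\times S^1$, and $Rj_*j^*M$
is the pull-back of the same complex to $B\times S^1\times[1,2)$, extended by zero.
A half-open interval has no compactly supported cohomology with constant
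coefficients, so $Rp_!Rj_*j^*M=0$. Therefore
\[
Rp_!M\cong Rp_!\RG_CM=Rp_*\RG_CM .
\]
The same holds for $\RG_{p^{-1}A}M$, and
$Rp_*\RG_C\RG_{p^{-1}A}=\RG_ARp_*\RG_C$.
\end{proof}

\begin{lemma}\label{l:push}
Let $K\in\pD(B\times\Delta)$ have locally constant cohomology sheaves on the
complement of $D\cup H$ and on $H\setminus D$. Then $Rp_!K\in\pD(B)$.
\end{lemma}

\begin{proof}
We first check constructibility. For each $\nu$, the set of $b\in B$ over which
$D$ has at most $\nu$ points is analytic, being defined by subdiscriminants.
Stratify $B$ compatibly with these sets and with $H$. Over a stratum, the distinct
roots are locally continuous functions of $b$. So the complement $O$ of $D$ is
there a locally trivial bundle of finitely punctured discs, on which $K$ has
locally constant cohomology sheaves. By base change, $R(p|_O)_!(K|_O)$ is
constructible. So is $Rp_!(K_D)$, because $p|_D$ is finite, and hence so is
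$Rp_!K$.

Now let $W\subset B$ be closed analytic of dimension $e$, after shrinking $B$ if
necessary. By \eqref{eq:cosupp}, the complex $M:=\RG_{p^{-1}W}K$ lies in
$D^{\geq-e-1}$. Since $K$ is fiberwise smooth, Lemma \ref{l:commute} shows that $M$
is too, and that $\RG_WRp_!K\cong Rp_!M$. By \eqref{eq:left}, it remains to see
that $p_!\cH^{-e-1}M=0$. A section of $\cH^{-e-1}M$ whose support is proper over
the base vanishes near the boundary of each disc $p^{-1}(b)$. It therefore vanishes
at every point of the connected set $p^{-1}(b)\setminus D$, so it is supported in
$D$. But
\[
\Gamma_D\cH^{-e-1}M=\cH^{-e-1}\RG_{D\cap p^{-1}W}K=0,
\]
because $\dim(D\cap p^{-1}W)\leq e$.
\end{proof}

\subsection{Local cohomology of the vanishing cycles}\label{ss:induction}

\begin{proposition}\label{p:key}
Let $\Omega\subset\bC\times\bC^m$ be open, let $K\in\pD(\Omega)$, and let
$0\leq d\leq m$. For every closed analytic subset $Z\subset\Omega\cap H$ of
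dimension $\leq d$, we have
\[
\RG_Z\Phi K\in D^{\geq-d}.
\]
\end{proposition}

\begin{proof}
We use induction on $m-d$, for all $m$ and $K$ at once. Fix a stratification of
$\Omega$, compatible with $H$, for which $K$ is constructible.

Let $d=m$. By \eqref{eq:cosupp} and \eqref{eq:left}, both $K$ and $\Phi K$ lie in
$D^{\geq-m-1}$, and it suffices to show that $\cH^{-m-1}\Phi K=0$. A germ of this
sheaf at $x\in H$ is represented by a section $\sigma$ of $\cH^{-m-1}K$, on a ball
$V$ around $x$, which vanishes where $\re t<0$. Let $W$ be the union of the strata
of dimension $\leq m$. The sheaf $\cH^{-m-1}K$ is locally constant on the connected
set $V\setminus W$, so $\sigma$ vanishes there. Thus $\sigma$ is a section of
$\Gamma_W\cH^{-m-1}K=\cH^{-m-1}\RG_WK$, which is zero by \eqref{eq:cosupp}.

Let $d<m$. We work near a point of $Z$, which we take as the origin. Let $E$ be the
union of $Z$ and the closures of the strata that are open neither in $\Omega$ nor
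in $H$. This is an analytic set with $\dim(E\cap H)<m$, so some holomorphic germ
$g$ vanishes on $E$ but not identically on $H$. Choose linear coordinates $(z,w)$
on $\bC^m$ such that $g$ does not vanish identically on the $w$-axis. By
Weierstrass preparation, after rescaling $w$, we may shrink $\Omega$ to a product
$B\times\Delta$ in which $D:=\{g=0\}$ is as in \S\ref{ss:discs}. Then $Z\subset D$,
and Lemma \ref{l:push} gives $Rp_!K\in\pD(B)$.

As $p|_D$ is finite, $p(Z)$ is closed analytic of dimension $\leq d$. Put
$M:=\RG_{p^{-1}p(Z)}\Phi K$. Lemma \ref{l:commute} for $A=\{\re t\geq0\}$,
together with base change to $H$, shows that $\Phi K$ is fiberwise smooth and that
$Rp_!\Phi K\cong\Phi Rp_!K$. The same lemma for $A=p(Z)$ then gives
$Rp_!M\cong\RG_{p(Z)}\Phi Rp_!K$. The induction hypothesis for the pairs $(m,d+1)$
and $(m-1,d)$ now yields, respectively,
\[
M\in D^{\geq-d-1}\qquad\text{and}\qquad Rp_!M\in D^{\geq-d}.
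\]
By \eqref{eq:left}, the complex $\RG_Z\Phi K=\RG_ZM$ lies in $D^{\geq-d-1}$, its
cohomology sheaf in degree $-d-1$ is $\cG:=\Gamma_Z\cH^{-d-1}M$, and
\[
p_!\cG\subset p_!\cH^{-d-1}M=\cH^{-d-1}Rp_!M=0 .
\]
Since $\cG$ is supported on $Z$, which is finite over $B$, the stalk $(p_!\cG)_b$
is the direct sum of the stalks of $\cG$ over $b$. Hence $\cG=0$.
\end{proof}

\subsection{Restriction to the strata of large dimension}\label{ss:main}
Let $K\in\pD(X)$. The graph map $\gamma(x):=(f(x),x)$ is a closed embedding of $X$
into an open subset of $\bC\times\bC^N$, and \eqref{eq:phi} identifies
$\Phi\gamma_*K$ with the direct image of $\varphi_fK[-1]$. Proposition \ref{p:key}
for $\gamma_*K$ therefore says that
\begin{equation}\label{eq:key}
\RG_Z(\varphi_fK[-1])\in D^{\geq-\dim Z}
\end{equation}
for every closed analytic subset $Z$ of an open subset of $Y$. Here $X$ may be any
analytic germ and $f$ any holomorphic function on it.

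\begin{theorem}[{\cite[Theorem 3.1]{MPT}}]\label{t:main}
Let $(X,0)$ have pure dimension $n+1$, with $\bZ_X[n+1]$ perverse, and let
$f:(X,0)\to(\bC,0)$ be a nonconstant holomorphic germ with stratified singular
locus of dimension $s$. For every $\ell\geq1$, the restriction map
$\wH^k(F)\to\bH^{k-n}(U_\ell;\cP)$ is injective for $k=n-\ell$ and bijective for
$k<n-\ell$. In particular:
\begin{itemize}
\item[(a)] $\wH^{n-s+j}(F)\hookrightarrow\bH^{-s+j}(U_{s-j};\cP)$ for
$0\leq j\leq s-1$;
\item[(b)] $\wH^{n-s+j}(F)\cong\bH^{-s+j}(U_{s-j-1};\cP)$ for $0\leq j\leq s-2$.
\end{itemize}
\end{theorem}

\begin{proof}
The set $Z:=\Sigma\setminus U_\ell$ is closed analytic of dimension $\leq\ell-1$.
By \eqref{eq:key} for $K=\bZ_X[n+1]$, and by \eqref{eq:left}, we have
$\bH^i_Z(\Sigma;\cP)=0$ for $i\leq-\ell$. The assertion follows from
\eqref{eq:stalk} and the exact sequence
\begin{equation}\label{eq:les}
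\cdots\to\bH^i_Z(\Sigma;\cP)\to\bH^i(\Sigma;\cP)\to\bH^i(U_\ell;\cP)
\to\bH^{i+1}_Z(\Sigma;\cP)\to\cdots
\end{equation}
with $i=k-n$. For (a) take $\ell=s-j$, and for (b) take $\ell=s-j-1$.
\end{proof}

\begin{remark}\label{r:equiv}
Near a point $x$ of a stratum $S$ of dimension $\ell-1$, the set
$\Sigma\setminus U_\ell$ coincides with $S$. By \eqref{eq:les}, the conclusion of
Theorem \ref{t:main} at $x$ says exactly that $\cH^i(k_S^!\cP)_x=0$ for
$i<-\dim S$. So the theorem and the cosupport condition for $\cP$ imply each
other, which is why we have proved the latter instead of quoting it. The case
$\ell=s+1$, where $U_\ell$ is empty, is the cohomological Kato--Matsumoto theorem.
The support condition for $\cP$ is neither used nor proved here.
\end{remark}

\section{The computation of \texorpdfstring{$\wH^{n-s}(F)$}{the lowest group}}
\label{s:lowest}

We check here that \eqref{eq:key} also suffices for the descriptions of the lowest
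group in \cite{MPT}. Apart from the argument for freeness, the deductions follow
\cite{MPT} and \cite{Sa}.

Assume $s\geq1$ and put $\cL:=\cH^{-s}\cP$. Taking $Z=\Sigma$ in \eqref{eq:key}
gives $\cP\in D^{\geq-s}$, so $\bH^{-s}(U;\cP)=\Gamma(U;\cL)$ for every subspace
$U\subset\Sigma$. Let $\Sigma_\ell$ be the union of the $\ell$-dimensional strata
$\Sigma_{\ell,i}$ of $\Sigma$, which we take to be connected.

\subsection{Monodromy along the top strata}
The restriction of $\cL$ to $\Sigma_{s,i}$ is a local system. Its stalk is
$\wH^{n-s}(\tF_i)$, where $\tF_i$ is the Milnor fiber at a point of
$\Sigma_{s,i}$, and we denote its monodromy by $A_i$. Choose points
$x_j\in\Sigma_{s-1,j}$, with inclusions $i_{x_j}$, and set
\[
V:=\bigoplus_i\wH^{n-s}(\tF_i)^{A_i},\qquad
V':=\bigoplus_jH^{s-1}(i_{x_j}^!\cP)^{\pi_1(\Sigma_{s-1,j})}.
\]
The depth condition $\rHd(X,\bZ)=n+1$ means that the Verdier dual of $\bZ_X[n+1]$
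has its stalks along each stratum $S$ of $X$ in degrees $\leq-\dim S$.

\begin{corollary}[{\cite[Theorem 3.4]{MPT}}]\label{c:lowest}\
\begin{itemize}
\item[(a)] The group $\wH^{n-s}(F)$ embeds in $V$.
\item[(b)] If $s\geq2$, there is an exact sequence
$0\to\wH^{n-s}(F)\to V\to V'$. Hence $\rank\wH^{n-s}(F)\geq\rank V-\rank V'$, and
$\wH^{n-s}(F)\cong V$ if $\Sigma_{s-1}=\emptyset$.
\item[(c)] If $\rHd(X,\bZ)=n+1$, then $\wH^{n-s}(F)$ is free.
\end{itemize}
\end{corollary}

\begin{proof}
(a) This is Theorem \ref{t:main}(a) for $j=0$, since $\Gamma(U_s;\cL)=V$.

(b) By Theorem \ref{t:main}(b), $\wH^{n-s}(F)\cong\bH^{-s}(U_{s-1};\cP)$. So its
image in $V$ is the kernel of the connecting map to
$\bH^{1-s}(\Sigma_{s-1};\alpha^!\cP)$, where
$\alpha:\Sigma_{s-1}\hookrightarrow U_{s-1}$. By \eqref{eq:key} and
\eqref{eq:left}, the last group consists of the sections of the local system
$\cH^{1-s}\alpha^!\cP$. It equals $V'$, because $\Sigma_{s-1}$ is a manifold of
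dimension $s-1$ and so $(\alpha^!\cP)_x\cong i_x^!\cP[2s-2]$.

(c) By duality, the costalk of $K=\bZ_X[n+1]$ at a point of a stratum $S$ is
represented by a complex of free groups in degrees $\geq\dim S$. Hence the cone of
multiplication by any integer $c\geq2$ on $K$ lies in $\pD$. Applying
\eqref{eq:key} to this cone, with $Z=\Sigma$, we see that the cone of $c$ on $\cP$
lies in $D^{\geq-s}$. So $c$ acts injectively on $\cL$, and the finitely generated
group $\cL_0=\wH^{n-s}(F)$ is free.
\end{proof}

\subsection{The nearby section}
Let $l$ be a linear form transversal to the strata of $\Sigma$ outside the origin,
and let $\Lambda:=\Sigma\cap l^{-1}(\eta)$, with $\eta\neq0$ small compared with
the Milnor ball.

When $s=2$, let $Q$ be the finite set $\Lambda\cap\Sigma_1$, and let $F_q$ be the
Milnor fiber at $q\in Q$. Let $V_i$ be the group of sections of $\cL$ on a
connected component $S_i^*$ of the curve $\Lambda\setminus Q$. Let $V_\beta$ be the
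group of sections on a punctured local branch $\beta$ of $\Lambda$ at a point of
$Q$. These are the invariants of the corresponding vertical monodromies.
Restriction to the branches gives maps
\[
j_1:\bigoplus_iV_i\to\bigoplus_\beta V_\beta,\qquad
j_2:\bigoplus_{q\in Q}\wH^{n-2}(F_q)\to\bigoplus_\beta V_\beta .
\]
Let $I_0$ be the set of those $i$ for which the closure of $S_i^*$ misses $Q$.

\begin{corollary}[{\cite[\S4.3 and \S5]{MPT}, \cite{Sa}}]\label{c:slice}\
\begin{itemize}
\item[(a)] The map $\wH^k(F)\to\bH^{k-n}(\Lambda;\cP)$ is injective for $k=n-1$
and bijective for $k<n-1$.
\item[(b)] If $s=2$, then $j_2$ is injective, $j_1$ is injective on
$\bigoplus_{i\notin I_0}V_i$, and
\[
\wH^{n-2}(F)\cong\ker(j_1-j_2)\cong(\im j_1\cap\im j_2)\oplus
\bigoplus_{i\in I_0}V_i .
\]
\end{itemize}
\end{corollary}

\begin{proof}
(a) By \eqref{eq:key} we have $\cP\in\pD(\Sigma)$, so \eqref{eq:key} applies again,
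to $\cP$ and $l$. Since $\varphi_l\cP$ is supported at the origin, we get
$\varphi_l\cP[-1]\in D^{\geq0}$. Now use the triangle
$(\varphi_l\cP[-1])_0\to\cP_0\to\RG(\Lambda;\cP)$.

(b) By (a), $\wH^{n-2}(F)\cong\Gamma(\Lambda;\cL)$. This is $\ker(j_1-j_2)$, by the
sheaf axiom for the cover of $\Lambda$ by $\Lambda\setminus Q$ and small
neighborhoods of the points of $Q$. The map $j_1$ kills $V_i$ for $i\in I_0$. It is
injective on the sum of the other $V_i$, because each branch lies in exactly one
$S_i^*$ and $S_i^*$ is connected. Near $q\in Q$, the set $\Sigma$ is a stratified
product of $\Lambda$ with a disc. So a germ in $\cL_q$ killed by $j_2$ is supported
on $\Sigma_1$, and it is zero by \eqref{eq:key}. The last isomorphism follows from
these properties of $j_1$ and $j_2$.
\end{proof}

\section{Examples}\label{s:examples}

Two classical singularities on $\bC^3$, for which we refer to \cite{Si}, show that
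the ranges in Theorem \ref{t:main} cannot be enlarged. In both, $n=2$, $s=\ell=1$,
and the transversal Milnor fiber has the homotopy type of a circle.

\begin{example}
For $f=xyz$ we have $F\simeq S^1\times S^1$. The set $U_1$ consists of three
punctured discs, on which $\cL$ is constant of rank one. In degree $k=n-\ell$ the
restriction map is $\bZ^2\to\bZ^3$, so it is not surjective.
\end{example}

\begin{example}
For $f=x^2z+y^2$ we have $F\simeq S^2$. The set $U_1$ is a punctured disc in the
$z$-axis, on which $\cL$ has rank one and monodromy $-1$. Thus
$\bH^0(U_1;\cP)=H^1(U_1;\cL)=\bZ/2$. In degree $k=n-\ell+1$ the restriction map is
$\bZ\to\bZ/2$, so it is not injective.
\end{example}

\end{document}
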